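\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\thr}{\vartheta}

\title{Density Thresholds for Tight Hamilton Cycles\\ in Uniformly Dense $k$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
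Ara\'ujo, Piga and Schacht introduced a chain of uniform density conditions
$\cQ^1,\ldots,\cQ^{k-2}$ for $k$-graphs. Let $h(\cQ^j)$ be the density at which
$\cQ^j$, together with non-vanishing minimum vertex degree, forces a tight
Hamilton cycle. They proved that $h(\cQ^{k-2})=2^{1-k}$, gave lower bounds for
all smaller $j$, and asked whether these are sharp. We prove that
\[
 h(\cQ^j)\le\min\Bigl\{2^{-(j+1)/(k-1-j)},\ \frac12-\frac{j}{5(k-2)}\Bigr\}
\]
for all $k$ and $j$. This does not decide their question, but it gives the
predicted order of magnitude at both ends of the chain: the threshold is
$2^{-\Theta(k)}$ when $k-j$ is bounded, and $1/2-\Theta(1/k)$ when $j$ is
bounded. For even $k$ we also determine exactly the threshold of a condition
between $\cQ^{k-3}$ and $\cQ^{k-2}$; it equals $2^{2-k}$.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{tight Hamilton cycle} in a $k$-graph is a cyclic ordering of its
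vertices in which every $k$ consecutive vertices form an edge. Extending
Dirac's theorem~\cite{Dirac}, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}
proved that minimum codegree $(1/2+o(1))n$ forces such a cycle in an $n$-vertex
$k$-graph. The examples showing that $1/2$ is optimal have a rigid partite
structure. One may therefore hope that a smaller density suffices when the
edges are evenly distributed.

For hypergraphs there are many inequivalent ways to ask for an even
distribution, and they can be indexed by families of subsets of $[k]$. For a
$k$-graph $H$ on $V$, let $\vec E(H)\subseteq V^k$ be the set of all orderings
of its edges. For $I\subseteq[k]$, call $G\subseteq V^k$ an
\emph{$I$-cylinder} if membership in $G$ depends only on the coordinates in $I$.

\begin{definition}[Uniform density, see~\cite{APS26}]
Let $\cQ$ be a family of proper subsets of $[k]$. An $n$-vertex $k$-graph $H$
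is \emph{$(\rho,d,\cQ)$-dense} if, for every choice of $I$-cylinders $G_I$ with
$I\in\cQ$,
\[
 \Bigl|\vec E(H)\cap\bigcap_{I\in\cQ}G_I\Bigr|
 \ge d\Bigl|\bigcap_{I\in\cQ}G_I\Bigr|-\rho n^k .
\]
The \emph{threshold} $h(\cQ)$ is the infimum of all $d$ with the following
property. For every $\eps>0$ there is $\rho>0$ such that every sufficiently
large $(\rho,d,\cQ)$-dense $k$-graph with minimum vertex degree
$\delta_1(H)\ge\eps\binom n{k-1}$ has a tight Hamilton cycle.
\end{definition}

The case $k=3$ is well understood. Following work of Aigner-Horev and
Levy~\cite{AHL}, it was shown by Gan and Han~\cite{GH} and by Ara\'ujo, Piga
and Schacht~\cite{APS22} that $h(\{12,23\})=0$. The latter authors also proved
that $h(\{12,3\})=1/4$. When only vertex sets are tested, stronger degree
conditions are needed. These were studied by Shu~\cite{Shu}, by Lin, Wang and
Zhou~\cite{LWZ}, and by Chen, Han and Liu~\cite{CHL}.

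Ara\'ujo, Piga and Schacht~\cite{APS26} recently took up the problem for all
$k$. They showed that $h(\cQ)=1$ if $\cQ$ has no member of size $k-1$, and that
$h(\cQ)=0$ if it has two. The remaining families have exactly one such member.
Among them, they singled out the chain
\[
 \cQ^j:=\{[k-1]\}\cup\binom{[k]}{j},\qquad 1\le j\le k-2,
\]
in which the condition becomes stronger as $j$ grows. Their main theorem states
that $h(\cQ^{k-2})=2^{1-k}$.

\subsection{Our results}

For general $j$, a lower bound is given in~\cite{APS26} in terms of the
following quantity. Fix a $(k-1)$-set $S$ and a $(j+1)$-set $f\subseteq S$.
Form a random $j$-graph on $S$ by including every $j$-set independently with
probability $1-p$. Let $a_j(p)$ be the probability that every $x\in f$ is
avoided by some edge. The equation $p^{\binom{k-1}{j}}=a_j(p)$ has a unique
solution in $(0,1)$, and we write $\pi_j(k)$ for the common value of its two
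sides. By~\cite[Lemma~2.6]{APS26},
\begin{equation}\label{eq:APS-lower}
 h(\cQ^j)\ge\pi_j(k).
\end{equation}

\begin{problem}[{\cite[Question~2.7]{APS26}}]\label{prob}
Is $h(\cQ^j)=\pi_j(k)$ whenever $1\le j\le k-3$?
\end{problem}

To our knowledge, no upper bound below $1/2$ has appeared for any of these
cases. Our main theorem gives one for all of them. Throughout the paper we put
\[
 t:=k-1-j
 \qquad\text{and}\qquad
 \thr(k,j):=\min\Bigl\{2^{-(j+1)/t},\ \frac12-\frac{j}{5(k-2)}\Bigr\}.
\]

\begin{theorem}[General upper bound]\label{thm:main}
For all $k\ge3$ and $1\le j\le k-2$, we have $h(\cQ^j)\le\thr(k,j)$.
\end{theorem}

For $j=k-2$ this is the sharp bound $2^{1-k}$ of~\cite{APS26}. For $j\le k-3$
it does not match~\eqref{eq:APS-lower}, so Problem~\ref{prob} remains open as
stated. The next corollary shows how close the two bounds are.

\begin{corollary}[Order of the threshold]\label{cor:order}
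For all $k\ge3$ and $1\le j\le k-2$,
\[
 (t+1)^{-(k-1)/t}\le h(\cQ^j)\le 2^{-(k-t)/t}
 \qquad\text{and}\qquad
 \frac{j}{5(k-2)}\le\frac12-h(\cQ^j)\le\frac{j(j+1)}{k-1}.
\]
\end{corollary}

Thus the exponential decay found in~\cite{APS26} for $t=1$ holds for every
bounded $t$, and the threshold tends to zero whenever $j=k-o(k)$. In the whole
range $j\ge k/2$, the value of $\log(1/h(\cQ^j))$ is determined up to a factor
$O(\log(t+1))$. At the other end of the chain, the threshold is
$1/2-\Theta(1/k)$ for every fixed $j$.

Our method also gives a new exact value. For $k\ge4$, let
\[
 \cQ^\star:=\cQ^{k-3}\cup
 \Bigl\{I\in\binom{[k]}{k-2}:\ \{1,k\}\subseteq I\Bigr\}.
\]
This condition lies between $\cQ^{k-3}$ and $\cQ^{k-2}$. For $k=4$ it is
equivalent to the one given by $\{123,14\}$.

\begin{theorem}[An exact threshold]\label{thm:star}
For every $k\ge4$ we have $h(\cQ^\star)\le2^{2-k}$, with equality when $k$ is
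even.
\end{theorem}

\subsection{Proof strategy}

By an absorption theorem from~\cite{APS26}, it is enough to prove a connecting
lemma. If connecting fails, then there is a non-trivial colouring of the
ordered $(k-1)$-tuples which is preserved along tight walks. Shu~\cite{Shu}
proved a connecting lemma for $3$-graphs by ruling out such closed families of
pairs, and colourings of ordered tuples were used by Sankar~\cite{Sankar} to
describe tight connectivity in higher uniformity. We study the colouring in a
limit object, where every set of vertices carries an independent random label.

Uniform density forces some label of a set $f$ with $|f|\ge j+1$ to be
\emph{pivotal}: changing this label alone can change the colour of a
$(k-1)$-set $S\supseteq f$. The sets $S-x+v$ with $x\in f$ do not see the
change. Hence, for a random new vertex $v$, these sets all take the first
colour with probability at least $d$, and they all take the second colour with
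probability at least $d$. Both bounds in Theorem~\ref{thm:main} come from this
observation.

\paragraph{Large $j$.}
Here the sets $S-x+v$ share few random labels, and Finner's inequality shows
that they cannot agree so often. This extends the comparison of products of
densities used in~\cite{APS26} for $t=1$, where they share none.

\paragraph{Small $j$.}
Here they share most of their labels. We show that their agreement forces every
vertex to have small influence on the colour, in a size-biased average. The
Efron--Stein inequality gives a lower bound on the same average.

\paragraph{Paper organisation.}
Section~\ref{sec:constructions} contains the lower bounds.
Section~\ref{sec:reduction} reduces the upper bounds to the connecting lemma,
and Section~\ref{sec:tools} collects the tools we need. In
Section~\ref{sec:connecting} we derive the connecting lemma from a rigidity
theorem for colourings, which is proved in Section~\ref{sec:rigidity}.
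Section~\ref{sec:concluding} discusses the remaining gap.

\section{Constructions}\label{sec:constructions}

We first estimate $\pi_j(k)$. We then give a parity construction for
$\cQ^\star$.

\subsection{Estimates for the known lower bound}

\begin{proposition}\label{prop:pi}
We have $\pi_j(k)\ge(t+1)^{-(k-1)/t}$ and $\pi_j(k)\ge1/2-j(j+1)/(k-1)$.
\end{proposition}

\begin{proof}
Put $N:=\binom{k-1}{j}$. Since $a_j$ is decreasing, $\pi_j(k)\ge d$ holds
whenever $a_j(d^{1/N})\ge d$.

Let $d:=(t+1)^{-(k-1)/t}$ and $p:=d^{1/N}$. A given vertex of $S$ is avoided by
exactly $Nt/(k-1)$ of the $j$-sets. It is therefore avoided by some edge with
probability $1-d^{t/(k-1)}=t/(t+1)$. By Harris's inequality~\cite{Harris} and
the bound $(1+1/t)^t\le t+1$,
\[
 a_j(p)\ge\Bigl(\frac{t}{t+1}\Bigr)^{k-1}\ge d .
\]

For the second estimate, put $u:=j(j+1)/(k-1)$. We may assume that $u\le1/2$.
By a union bound, the proportion $\sigma$ of $j$-sets disjoint from $f$ is at
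least $1-u$. Let $d:=2^{-1/\sigma}$ and $p:=d^{1/N}$. Some edge is disjoint
from $f$ with probability $1-d^\sigma=1/2$, so $a_j(p)\ge1/2\ge d$. Finally,
$d\ge2^{-1-2u}\ge1/2-u$.
\end{proof}

Corollary~\ref{cor:order} follows from Theorem~\ref{thm:main},
inequality~\eqref{eq:APS-lower} and Proposition~\ref{prop:pi}.

\subsection{A parity barrier}

The use of two roots below is taken from~\cite[Construction~1]{APS26}. The new
ingredient is the choice of the colouring.

\begin{construction}[Parity barrier]\label{con:parity}
Let $k\ge4$ be even and let $U$ be a set of $n-2$ vertices. Give every
$T\in\binom U{k-2}$ an independent uniform label $\ell(T)\in\mathbb F_2$, and
colour every $S\in\binom U{k-1}$ by
\[
 \chi(S):=\sum_{T\in\binom S{k-2}}\ell(T).
\]
Add two roots $z_0,z_1$. The edges of $H$ are
\begin{enumerate}[label=(\alph*)]
 \item the $k$-subsets of $U$ all of whose $(k-1)$-subsets have the same
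 colour;
 \item the sets $S\cup\{z_{\chi(S)}\}$ with $S\in\binom U{k-1}$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:parity}
For every $\rho>0$, with probability $1-o(1)$ the $k$-graph $H$ is
$(\rho,2^{2-k},\cQ^\star)$-dense, satisfies
$\delta_1(H)\ge2^{1-k}\binom n{k-1}$, and has no tight Hamilton cycle.
\end{proposition}

\begin{proof}
Consider distinct $v_1,\ldots,v_k\in U$. Let $\ell_{ab}$ be the label of the
set obtained by omitting $v_a$ and $v_b$, and let
$\chi_a=\sum_{b\ne a}\ell_{ab}$ be the colour of the set omitting $v_a$. Then
$\sum_a\chi_a=0$. As $k$ is even, the equations $\chi_2=\cdots=\chi_k$ imply
$\chi_1=\chi_k$. The indicator that these vertices form an edge is therefore
\begin{equation}\label{eq:parity}
 2^{2-k}\sum_{J\subseteq\{2,\ldots,k-1\}}(-1)^{\sum_{a\in J}(\chi_a+\chi_k)} .
\end{equation}

With probability $1-o(1)$ the labels satisfy
\begin{equation}\label{eq:disc}
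 \sum_{\mathbf u}(-1)^{\ell(\mathbf u)}\prod_{i=1}^{k-2}g_i(\mathbf u)
 =o(n^{k-2})
\end{equation}
uniformly over all $g_i:U^{k-2}\to[-1,1]$ such that $g_i$ ignores the $i$th
coordinate. Here $\mathbf u$ ranges over tuples with distinct entries. Indeed,
by multilinearity it suffices to consider the $2^{O(n^{k-3})}$ choices with
values $\pm1$. For each of them, Hoeffding's inequality bounds the probability
of a deviation of order $n^{k-2}$ by $\exp(-\Omega(n^{k-2}))$.

Sum~\eqref{eq:parity} over an intersection of $\cQ^\star$-cylinders. The term
$J=\varnothing$ gives the required main term. If $a\in J$, then $\ell_{1a}$
occurs exactly once in the exponent. This label depends on the coordinates in
$I=[k]\setminus\{1,a\}$, and $I$ is contained in no member of $\cQ^\star$.
Hence every other label and every cylinder ignores some coordinate of $I$.
Fixing $v_1,v_a$ and applying~\eqref{eq:disc} shows that the term is $o(n^k)$.
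Tuples containing a root or a repeated vertex contribute $O(n^{k-1})$. This
proves the density assertion.

By~\eqref{eq:parity}, a vertex of $U$ has expected degree
$(2^{2-k}+o(1))\binom n{k-1}$. A root has expected degree
$(1/2+o(1))\binom n{k-1}$. The degree of a given vertex changes by $O(n^2)$
when the label of a set containing it changes, and by $O(n)$ when any other
label changes. The bounded-differences inequality gives failure probability
$\exp(-\Omega(n^{k-3}))$ for each vertex, and the degree bound follows.

No edge contains both roots. In a tight Hamilton cycle, an arc from $z_0$ to
$z_1$ would thus have at least $k-1$ internal vertices. The first $k-1$ of them
form a set of colour $0$, and the last $k-1$ form a set of colour $1$. This is
impossible, because edges of type~(a) preserve the colour.
\end{proof}

This proves that $h(\cQ^\star)\ge2^{2-k}$ for even $k$.

\section{The upper-bound reduction}\label{sec:reduction}

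We treat the two upper bounds together. Call a pair $(\cQ,d)$ with $d\le1$
\emph{admissible} if one of the following holds.
\begin{enumerate}[label=(\Alph*)]
 \item $\cQ=\cQ^j$ with $1\le j\le k-2$, and $d>\thr(k,j)$.
 \item $\cQ=\cQ^\star$ with $k\ge4$, and $d>2^{2-k}$. In this case we put
 $j:=k-3$.
\end{enumerate}
In both cases $(\rho,d,\cQ)$-density implies $(\rho,d,\cQ^1)$-density.

We recall some terminology from~\cite[Definition~3.1]{APS26}. An ordered
$(k-1)$-tuple is \emph{$\beta$-connectable} in $H$ if it has positive codegree
in some spanning subgraph $H_\beta\subseteq H$ in which every codegree is
either zero or at least $\beta n$. Given $(k-1)$-tuples $\mathbf u,\mathbf v$,
a \emph{$\mathbf u,\mathbf v$-path with $m$ inner vertices} is a sequence of
distinct vertices $x_1,\ldots,x_m$ outside $\mathbf u$ and $\mathbf v$ with the
following property: in the sequence formed by $\mathbf u$, then
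$x_1,\ldots,x_m$, then $\mathbf v$ reversed, any $k$ consecutive vertices form
an edge. We say that $H$ is \emph{$(\beta,\alpha,r)$-connectable} if, for every
$0\le\ell<k$ and all $\beta$-connectable tuples $\mathbf u,\mathbf v$, there
are at least $\alpha n^{r+\ell}$ such paths with $r+\ell$ inner vertices.

\begin{theorem}[Absorption theorem, {\cite[Theorem~3.2]{APS26}}]
\label{thm:absorption}
Let $k\ge3$. For all $d,\eps>0$ and $r\in\mathbb N$ there is $\beta>0$ such
that, for every $\alpha>0$, there are $\rho>0$ and $n_0$ with the following
property. Every $(\rho,d,\cQ^1)$-dense and $(\beta,\alpha,r)$-connectable
$k$-graph $H$ on $n\ge n_0$ vertices with $\delta_1(H)\ge\eps\binom n{k-1}$ has
a tight Hamilton cycle.
\end{theorem}

The rest of the paper is devoted to the following statement. It is important
that $r$ does not depend on $\beta$.

\begin{lemma}[Connecting lemma]\label{lem:connecting}
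For every admissible pair $(\cQ,d)$ there is $r\in\mathbb N$ such that, for
every $\beta>0$, there are $\alpha,\rho>0$ for which every sufficiently large
$(\rho,d,\cQ)$-dense $k$-graph is $(\beta,\alpha,r)$-connectable.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:star}]
Let $(\cQ,d)$ be admissible and let $\eps>0$. Take $r$ from
Lemma~\ref{lem:connecting}, then $\beta$ from Theorem~\ref{thm:absorption}, and
then $\alpha$ from Lemma~\ref{lem:connecting}. If $\rho$ is small enough for
both statements, then every large $(\rho,d,\cQ)$-dense $k$-graph with
$\delta_1(H)\ge\eps\binom n{k-1}$ has a tight Hamilton cycle. Hence
$h(\cQ)\le d$. The equality in Theorem~\ref{thm:star} follows from
Proposition~\ref{prop:parity}.
\end{proof}

\section{Limit tools}\label{sec:tools}

\subsection{Hypergraphons}

Let $\Omega$ be the product of copies of $[0,1]$ indexed by the non-empty
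subsets of $[k]$, with Lebesgue measure $\PP$. A point of $\Omega$ is written
as $\xi=(\xi_I)$, and $\xi_I$ is the \emph{label} of $I$. For $J\subseteq[k]$
we put $\xi[J]:=(\xi_I)_{I\subseteq J}$. The symmetric group $S_k$ acts on
$\Omega$ by $(\sigma\xi)_{\sigma(I)}=\xi_I$. A \emph{hypergraphon} is a
measurable $S_k$-invariant set $W\subseteq\Omega$.

A label $\xi_I$ is \emph{tested} if $I$ is contained in a member of $\cQ$. We
call $W$ \emph{$(d,\cQ)$-dense} if
\[
 \PP(\xi\in W\mid\text{tested labels})\ge d\qquad\text{almost surely}.
\]

We use the Euclidean correspondence theorem of Elek and Szegedy~\cite{ES}. Let
$\mathbf V$ be an ultraproduct of finite sets whose sizes tend to infinity, and
equip $\mathbf V^k$ with the Loeb measure. Let $\Sigma_I$ be the
$\sigma$-algebra of measurable sets depending only on the coordinates in $I$.
Each such set agrees, up to a null set, with an ultraproduct of $I$-cylinders.
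Let $\Sigma_I^*$ be generated by the $\Sigma_{I'}$ with $I'\subsetneq I$.

\begin{theorem}[Euclidean correspondence, \cite{ES}]\label{thm:ES}
For every finite family of measurable subsets of $\mathbf V^k$, there is a
measure-preserving map $\varphi=(\varphi_I):\mathbf V^k\to\Omega$ such that
\begin{enumerate}[label=(\roman*)]
 \item $\varphi$ commutes with the action of $S_k$;
 \item each $\varphi_I$ is $\Sigma_I$-measurable and independent of
 $\Sigma_I^*$;
 \item each set in the family agrees, up to a null set, with the preimage of a
 measurable subset of $\Omega$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:limit}
Let $H_n$ be a sequence of $(o(1),d,\cQ)$-dense $k$-graphs whose orders tend to
infinity, and let $C_{n,i}$ be a $([k]\setminus\{i\})$-cylinder for each
$i\in[k]$. Then there are a $(d,\cQ)$-dense hypergraphon $W$ and sets
$C_i\subseteq\Omega$, where $C_i$ depends only on $\xi[[k]\setminus\{i\}]$,
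with the following property. The measure of every Boolean combination of
$W,C_1,\ldots,C_k$ is the ultralimit of the densities of the corresponding
combinations of $\vec E(H_n),C_{n,1},\ldots,C_{n,k}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:ES} to the ultraproducts of the given sets, and let
$W,C_1,\ldots,C_k$ be the sets in~(iii). The assertion about measures is
immediate. By~(i), we may take $W$ to be invariant.

Suppose that $g$ is bounded and $g\circ\varphi$ is $\Sigma_J$-measurable. We
claim that $g$ is almost everywhere a function of $\xi[J]$. It suffices to show
that $g$ is orthogonal to every product $\prod_{I\in\mathcal I}g_I(\xi_I)$ of
bounded mean-zero functions in which some index set is not contained in $J$.
Choose a maximal such index set $I$, pull the integral back to $\mathbf V^k$,
and fix the coordinates outside $I$. Then $g\circ\varphi$ and all factors other
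than $g_I\circ\varphi_I$ are $\Sigma_I^*$-measurable. The integral vanishes
by~(ii) and Fubini's theorem for the Loeb measure. This gives the required form
of $C_i$.

Finally, suppose that $B_I\subseteq\Omega$ depends only on $\xi[I]$, for each
$I\in\cQ$. Its preimage agrees, up to a null set, with an ultraproduct of
$I$-cylinders. Hence $\PP(W\cap\bigcap_IB_I)\ge d\,\PP(\bigcap_IB_I)$. Every
box in the tested labels is an intersection of this form, so $W$ is
$(d,\cQ)$-dense.
\end{proof}

\subsection{Two inequalities for product spaces}

\begin{lemma}[Finner's inequality, \cite{Finner}]\label{lem:Finner}
Let $A_1,\ldots,A_s$ be events determined by finitely many independent random
variables. If each variable is used by at most $q\ge1$ of the events, then
$\PP(\bigcap_iA_i)\le\prod_i\PP(A_i)^{1/q}$.
\end{lemma}

The second inequality is a standard form of that of Efron and Stein~\cite{EfS}.

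\begin{lemma}\label{lem:Efron}
Let $\chi$ be a function of finitely many independent random variables, taking
finitely many values. Let $B_1,\ldots,B_s$ be sets of these variables such that
each variable lies in at least $j$ of them. Obtain $\chi^{(i)}$ by resampling
the variables in $B_i$, and $\chi'$ by resampling all variables. Then
\[
 \sum_{i=1}^s\PP(\chi\ne\chi^{(i)})\ge j\,\PP(\chi\ne\chi').
\]
\end{lemma}

\begin{proof}
Let $F$ be the indicator vector of the value of $\chi$, and let $F=\sum_ZF_Z$
be its Hoeffding decomposition. Then
\[
 \PP(\chi\ne\chi^{(i)})=\sum_{Z\cap B_i\ne\varnothing}\EE\|F_Z\|^2
 \qquad\text{and}\qquad
 \PP(\chi\ne\chi')=\sum_{Z\ne\varnothing}\EE\|F_Z\|^2 .
\]
Every non-empty $Z$ meets at least $j$ of the sets $B_i$.
\end{proof}

\section{Connecting lemma}\label{sec:connecting}

We first state the rigidity theorem and deduce an expansion property of dense
$k$-graphs. We then use this property to count tight walks.

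\subsection{Closed colourings and expansion}

\begin{definition}[Closed colouring]
A \emph{closed colouring} of a hypergraphon $W$ consists of measurable maps
$\chi_1,\ldots,\chi_k$ from $\Omega$ to a finite set $X$ such that
\begin{enumerate}[label=(C\arabic*)]
 \item $\chi_i$ does not depend on the labels $\xi_I$ with $i\in I$;
 \item $\chi_1=\cdots=\chi_k$ almost everywhere on $W$;
 \item for every $\sigma\in S_k$ there is a permutation $\hat\sigma$ of $X$
 such that $\chi_{\sigma(i)}(\sigma\xi)=\hat\sigma(\chi_i(\xi))$ for all $i$
 and $\xi$.
\end{enumerate}
It is \emph{trivial} if all the $\chi_i$ are almost everywhere equal to one
constant.
\end{definition}

One should think of $\chi_i$ as the colour of the ordered tuple obtained by
deleting the $i$th vertex. Condition~(C3) allows the colour to change when the
tuple is reordered. In this way the definition also covers obstructions coming
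from orientations and from the length of a walk modulo $k$.

\begin{theorem}[Rigidity theorem]\label{thm:rigidity}
If $(\cQ,d)$ is admissible, then every closed colouring of a $(d,\cQ)$-dense
hypergraphon is trivial.
\end{theorem}

The proof is given in Section~\ref{sec:rigidity}. Call a set
$D\subseteq\vec E(H)$ \emph{$i$-closed} if it is the intersection of
$\vec E(H)$ with a $([k]\setminus\{i\})$-cylinder.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $(\cQ,d)$ be admissible and let $\gamma>0$. There are $\delta,\rho>0$ such
that the following holds for every sufficiently large $(\rho,d,\cQ)$-dense
$k$-graph $H$. Suppose that $D\subseteq\vec E(H)$ differs from an $i$-closed
set in at most $\delta n^k$ elements, for each $i\in[k]$. Then
$|D|<\gamma n^k$ or $|\vec E(H)\setminus D|<\gamma n^k$.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples with $\delta,\rho\to0$ and
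$n\to\infty$, and apply Lemma~\ref{lem:limit} to the cylinders defining the
$i$-closed sets. The sets $W\cap C_i$ then agree, up to null sets, with one set
$D\subseteq W$. Both $D$ and $W\setminus D$ have measure at least $\gamma$.

Let $X:=\{0,1\}^{S_k}$ and define
\[
 \chi_i(\xi):=\bigl(\mathbf 1_{C_{\pi(i)}}(\pi\xi)\bigr)_{\pi\in S_k}.
\]
Condition~(C1) follows from the form of the sets $C_i$. Since $W$ is invariant,
for almost every $\xi\in W$ we have $\chi_i(\xi)=(\mathbf 1_D(\pi\xi))_\pi$,
which gives~(C2). The $\pi$-coordinate of $\chi_{\sigma(i)}(\sigma\xi)$ is the
$\pi\sigma$-coordinate of $\chi_i(\xi)$, which gives~(C3). The coordinate
indexed by the identity distinguishes $D$ from $W\setminus D$. The colouring is
thus non-trivial, contrary to Theorem~\ref{thm:rigidity}.
\end{proof}

\subsection{Counting tight walks}

\begin{proof}[Proof of Lemma~\ref{lem:connecting}]
Put $\gamma:=(d/2)^k/8$, and take $\delta$ from Lemma~\ref{lem:expansion}. We
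may assume that $\delta\le\gamma$. Set
\[
 R:=k\lceil4/\delta\rceil,\qquad
 \tau:=\frac{\delta}{10(R+k)},\qquad
 r:=3k+2R .
\]
Given $\beta>0$, choose $\rho\le\gamma\min\{1,\beta^k\}/k$ small enough for
Lemma~\ref{lem:expansion}. Let $H$ be a large $(\rho,d,\cQ)$-dense $k$-graph
and write $E:=\vec E(H)$. Then $|E|\ge(d-\rho)n^k\ge5\gamma n^k$.

Fix a $\beta$-connectable tuple $\mathbf u$. By a \emph{walk of length $m$} we
mean a sequence of $m$ vertices, not necessarily distinct, which extends
$\mathbf u$ to a tight walk. Its \emph{end} is the tuple of its last $k$
vertices.

We first reach a set of ends whose size does not depend on $\beta$. Let $M$ be
the number of walks of length $k$. Extending $\mathbf u$ inside $H_\beta$ shows
that $M\ge(\beta n)^k$. Let $B$ be the set of $(k-1)$-tuples with codegree less
than $dn/2$. Since $[k-1]\in\cQ$, the density condition gives
$|B|\le2\rho n^{k-1}/d$. If $w_i$ denotes the number of walks of length $k+i$,
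then
\[
 w_{i+1}\ge\frac{dn}2\bigl(w_i-|B|n^{i+1}\bigr)
 \ge\frac{dn}2w_i-\rho n^{k+i+1}.
\]
Therefore $w_k\ge8\gamma n^kM-k\rho n^{2k}\ge4\gamma n^kM$. Each tuple is the
end of at most $M$ walks of length $2k$. Hence the set $D_0\subseteq E$ of
tuples which end at least $2\gamma M$ such walks satisfies
$|D_0|\ge2\gamma n^k$.

We now define $D_s\subseteq E$ for $1\le s\le R+k$. Let $i\in[k]$ satisfy
$i\equiv s\pmod k$. Put $e\in E$ into $D_s$ if at least $\tau n$ members of
$D_{s-1}$ agree with $e$ outside coordinate $i$. Then $D_s$ is $i$-closed, and
\begin{equation}\label{eq:loss}
 |D_{s-1}\setminus D_s|\le\tau n^k .
\end{equation}
Let $D_s'$ be obtained by rotating each tuple of $D_s$ cyclically, so that
coordinate $i$ comes last. The $s$th step replaces the oldest vertex of an end
by a new vertex. By induction, every member of $D_s'$ is therefore the end of
at least $2\gamma\beta^k\tau^sn^{k+s}$ walks of length $2k+s$.

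By~\eqref{eq:loss}, every $D_s$ has at least $\gamma n^k$ elements. We claim
that $|E\setminus D_s|<\gamma n^k$ for some $s\le R$. Suppose not, and let
$s<R$ be a multiple of $k$. If $|D_{s+k}|\le|D_s|+\delta n^k/2$,
then~\eqref{eq:loss} gives, for every $i\in[k]$,
\[
 |D_s\mathbin{\triangle}D_{s+i}|
 =|D_{s+i}|-|D_s|+2|D_s\setminus D_{s+i}|
 \le\Bigl(\frac\delta2+3k\tau\Bigr)n^k\le\delta n^k .
\]
As $D_{s+i}$ is $i$-closed, this contradicts Lemma~\ref{lem:expansion}. So the
size grows by more than $\delta n^k/2$ in each of $R/k\ge4/\delta$ rounds,
which is impossible. This proves the claim. Using~\eqref{eq:loss} once more, we
obtain
\[
 |E\setminus D_s'|\le2\gamma n^k\qquad\text{for all }R\le s\le R+k .
\]

Let $\mathbf v$ be another $\beta$-connectable tuple, and let $0\le\ell<k$.
Apply the last estimate to $\mathbf u$ with $s=R+\ell$ and to $\mathbf v$ with
$s=R$. Since $E$ is invariant under reversal, at least $\gamma n^k$ tuples lie
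in the set for $\mathbf u$ and have their reversal in the set for $\mathbf v$.
Gluing two walks along such a tuple gives a tight walk from $\mathbf u$ to
$\mathbf v$ with $3k+2R+\ell=r+\ell$ inner vertices. We obtain at least
\[
 4\gamma^3\beta^{2k}\tau^{2R+k}\,n^{r+\ell}
\]
such walks. Only $O(n^{r+\ell-1})$ of them repeat an inner vertex or use an
entry of $\mathbf u$ or $\mathbf v$ as an inner vertex. Thus
$\alpha:=\gamma^3\beta^{2k}\tau^{2R+k}$ has the required property.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigidity}

Let $\cQ$ be $\cQ^j$ or $\cQ^\star$, with $j=k-3$ in the second case. Suppose
that a $(d,\cQ)$-dense hypergraphon, where $d>0$, has a non-trivial closed
colouring. We show that $(\cQ,d)$ is not admissible.

Call a label $\xi_I$ \emph{low} if $|I|\le j$, and \emph{high} otherwise. All
low labels are tested, and so are all labels in $\xi[[k-1]]$. In particular,
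$\chi_k$ is determined by the tested labels. By~(C2),
\begin{equation}\label{eq:closed}
 \PP(\chi_1=\cdots=\chi_k\mid\text{tested labels})\ge d
 \qquad\text{almost surely}.
\end{equation}

\subsection{Pivotal labels}

A set $f\subseteq[k-1]$ is \emph{pivotal} if resampling $\xi_f$ changes
$\chi_k$ with positive probability. By~(C3), this property depends only on
$|f|$.

\begin{lemma}\label{lem:pivot}
There is a pivotal set of size at least $j+1$.
\end{lemma}

\begin{proof}
Otherwise $\chi_k$ is almost everywhere a function of the low labels. By~(C3),
so is every $\chi_i$. The event in~\eqref{eq:closed} is then determined by the
tested labels, so it has probability one. By~(C1), the common function
$\chi_1=\cdots=\chi_k$ is almost surely unchanged by resampling any single
label. It is therefore constant, and the colouring is trivial.
\end{proof}

The next lemma is the observation described in the introduction.

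\begin{lemma}[Two extensions]\label{lem:two}
Let $\varnothing\ne f\subseteq[k-1]$. Obtain $\xi'$ from $\xi$ by resampling a
fixed collection of labels $\xi_I$ with $f\subseteq I\subseteq[k-1]$, and
condition on the tested labels of both $\xi$ and $\xi'$. Almost surely, for
each $c\in\{\chi_k(\xi),\chi_k(\xi')\}$, the event
\[
 \{\chi_x(\xi)=c\text{ for all }x\in f\}
\]
has conditional probability at least $d$.
\end{lemma}

\begin{proof}
The untested labels are the same in $\xi$ and $\xi'$, and they are independent
of the conditioning. By~(C1), we have $\chi_x(\xi)=\chi_x(\xi')$ for every
$x\in f$. Now apply~\eqref{eq:closed} to $\xi$ and to $\xi'$.
\end{proof}

\subsection{The product bound}

\begin{lemma}\label{lem:product}
Let $f$ be a non-empty subset of a pivotal set, and let $q\ge1$. Suppose that
$|f\setminus I|\le q$ for every untested label $\xi_I$. Then $d\le2^{-|f|/q}$.
\end{lemma}

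\begin{proof}
Resample the label of the pivotal set. By Lemma~\ref{lem:two}, we can fix the
tested labels and two colours $c\ne c'$ such that both events
\[
 \bigcap_{x\in f}\{\chi_x=c\}
 \qquad\text{and}\qquad
 \bigcap_{x\in f}\{\chi_x=c'\}
\]
have probability at least $d$ over the untested labels. Let $p_x$ and $p_x'$ be
the probabilities that $\chi_x=c$ and $\chi_x=c'$, so that $p_xp_x'\le1/4$. The
function $\chi_x$ uses $\xi_I$ only if $x\notin I$. Hence each untested label
is used by at most $q$ of the functions $\chi_x$ with $x\in f$. Applying
Lemma~\ref{lem:Finner} to both events gives
\[
 d^2\le\prod_{x\in f}(p_xp_x')^{1/q}\le4^{-|f|/q}. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:product}
If $\cQ=\cQ^j$, then $d\le2^{-(j+1)/t}$. If $\cQ=\cQ^\star$, then
$d\le2^{2-k}$.
\end{corollary}

\begin{proof}
Let $\cQ=\cQ^j$. The index set of an untested label has at least $j+1$
elements, so it omits at most $t$ elements of $[k]$. Apply
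Lemma~\ref{lem:product} with $q=t$ to a set given by Lemma~\ref{lem:pivot}.

Now let $\cQ=\cQ^\star$. There is a pivotal set of size at least $k-2$, and
hence one containing $f:=\{2,\ldots,k-1\}$. The index set of an untested label
either has at least $k-1$ elements, or has $k-2$ elements and omits $1$. In
both cases it omits at most one element of $f$. Apply Lemma~\ref{lem:product}
with $q=1$.
\end{proof}

This settles case~(B). From now on, $\cQ=\cQ^j$.

\subsection{The influence bound}

For distinct $x,y\in[k]$, let $\xi^{xy}$ be obtained from $\xi$ by resampling
all high labels whose index set contains both $x$ and $y$. For a $(k-2)$-set
$T=[k]\setminus\{a,b\}$ and $x\in T$, define the \emph{influence} of $x$ in $T$
to be the random variable
\[
 \Inf(T,x):=\frac12\,\PP\bigl(\chi_a(\xi)\ne\chi_a(\xi^{bx})\bigm|\xi[T]\bigr).
\]
The transposition of $a$ and $b$ fixes $\xi[T]$. By~(C3), the definition is
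therefore unchanged when $a$ and $b$ are interchanged. Also by~(C3), all the
variables $\Inf(T,x)$ have the same distribution.

\begin{lemma}[Total influence]\label{lem:total}
Let $T:=[k-2]$ and $Z:=\sum_{x\in T}\Inf(T,x)$. Almost surely, either $Z=0$ or
$Z\ge jd(1-d)$. Moreover, the second alternative has positive probability.
\end{lemma}

\begin{proof}
Fix $\xi[T]$. If $\chi_k$ is then almost surely constant, we have $Z=0$.
Otherwise $\chi_k$ takes two colours $c\ne c'$ with positive probability. This
case has positive probability, since by Lemma~\ref{lem:pivot} some pivotal set
contains $k-1$.

In the second case, fix also the low labels whose index set contains $k$ and
lies in $T\cup\{k\}$. The function $\chi_{k-1}$ does not use labels whose index
set contains $k-1$. Average~\eqref{eq:closed} over the remaining tested labels,
conditioned on $\chi_k=c$ or on $\chi_k=c'$. We find that $\chi_{k-1}$ takes
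each of $c$ and $c'$ with probability at least $d$. Here the randomness
consists of the high labels $\xi_I$ with $k\in I\subseteq T\cup\{k\}$.

Two independent copies of $\chi_{k-1}$ thus differ with probability at least
$2d(1-d)$. Each of the remaining index sets contains at least $j$ elements of
$T$. Lemma~\ref{lem:Efron}, averaged over the low labels we fixed, gives
$2Z\ge2jd(1-d)$.
\end{proof}

\begin{lemma}[Size-biased influence]\label{lem:biased}
We have $\EE\Inf(T,x)^2\le(1/2-d)\,\EE\Inf(T,x)$.
\end{lemma}

\begin{proof}
Put $S:=[k-1]$ and
\[
 I_1:=\Inf(S\setminus\{2\},1),\qquad
 I_2:=\Inf(S\setminus\{1\},2),\qquad
 w:=\PP\bigl(\chi_k(\xi)\ne\chi_k(\xi^{12})\bigm|\xi[S]\bigr).
\]
Using the definition of influence with $a=k$, we have
\begin{equation}\label{eq:weights}
 \EE\bigl(w\bigm|\xi[S\setminus\{2\}]\bigr)=2I_1
 \qquad\text{and}\qquad
 \EE\bigl(w\bigm|\xi[S\setminus\{1\}]\bigr)=2I_2 .
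\end{equation}
We estimate $\Delta:=\PP(\chi_1\ne\chi_2\mid\xi[S])$ in two ways.

First, suppose that $w>0$. Apply Lemma~\ref{lem:two} with $f=\{1,2\}$, and
average over the tested labels outside $\xi[S]$. There are two different
colours, each of which is the common value of $\chi_1$ and $\chi_2$ with
probability at least $d$. Hence $\Delta\le1-2d$ almost surely on $\{w>0\}$.

Second, condition on all labels except the high labels whose index set contains
$k$ and exactly one of $1,2$. Then $\chi_1$ and $\chi_2$ use disjoint sets of
the remaining labels, so they are independent. Let
$\mathbf p_1,\mathbf p_2\in\mathbb R^X$ be their conditional distributions.
They differ with conditional probability
\[
 1-\langle\mathbf p_1,\mathbf p_2\rangle
 \ge\frac{1-\|\mathbf p_1\|^2}2+\frac{1-\|\mathbf p_2\|^2}2 .
\]
The quantity $1-\|\mathbf p_2\|^2$ is the conditional probability that
$\chi_2(\xi)\ne\chi_2(\xi^{1k})$. By the definition of influence with $a=2$ and
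$b=k$, its expectation given $\xi[S]$ is $2I_1$. In the same way, that of
$1-\|\mathbf p_1\|^2$ is $2I_2$. Hence $\Delta\ge I_1+I_2$.

Together, the two estimates give $w(I_1+I_2)\le(1-2d)w$ almost surely. Taking
expectations and using~\eqref{eq:weights}, we obtain
\[
 2\,\EE I_1^2+2\,\EE I_2^2\le2(1-2d)\,\EE I_1 .
\]
The lemma follows, since $I_1$ and $I_2$ are distributed as $\Inf(T,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
By Corollary~\ref{cor:product}, it remains to prove that $d\le1/2-\kappa/5$
when $\cQ=\cQ^j$, where $\kappa:=j/(k-2)\le1$. Lemma~\ref{lem:total}, the
Cauchy--Schwarz inequality and Lemma~\ref{lem:biased} give
\[
 \kappa d(1-d)\,\EE Z
 \le\frac{\EE Z^2}{k-2}
 \le\sum_{x\in T}\EE\Inf(T,x)^2
 \le\Bigl(\frac12-d\Bigr)\EE Z .
\]
Since $\EE Z>0$, the number $s:=1/2-d$ is non-negative and satisfies
$s\ge\kappa(1/4-s^2)$. If $s<\kappa/5$, then $1/4-s^2>1/5$, and this inequality
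fails. Thus $s\ge\kappa/5$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The bounds above locate $h(\cQ^j)$ on the correct scale when $j$ or $k-j$ is
bounded, but they do not give its exact value for $j\le k-3$. Two gaps remain
in Corollary~\ref{cor:order}: a factor of order $\log(t+1)$ in the exponent
when $j$ is large, and a factor of order $j$ in the distance from $1/2$ when
$j$ is small.

Closing the first gap will require a stronger use of symmetry. The product
bound uses~(C3) only to rename indices, and without~(C3) it can be attained.
Indeed, suppose that $t$ divides $k$, and partition $[k]$ into blocks of size
$t$. For $i$ in a block $B$, let $\chi_i$ record whether
$\xi_{[k]\setminus B}>1/2$. These functions satisfy~(C1), and they
satisfy~\eqref{eq:closed} for $\cQ^j$ with $d=2^{1-k/t}=2^{-(j+1)/t}$.

For the second gap, Lemma~\ref{lem:biased} compares only two of the $j+1$
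colours controlled by Lemma~\ref{lem:two}. One would like to show that the
disagreements caused by different vertices of a pivotal set are nearly
disjoint, as they are in the construction behind~\eqref{eq:APS-lower} for fixed
$j$ and large $k$.

Finally, Construction~\ref{con:parity} needs $k$ to be even. For odd $k\ge5$ we
know only that $2^{1-k}\le h(\cQ^\star)\le2^{2-k}$, and it would be interesting
to decide whether this threshold depends on the parity of $k$.

\begin{thebibliography}{99}

\bibitem{AHL}
E.~Aigner-Horev and G.~Levy.
Tight Hamilton cycles in cherry-quasirandom $3$-uniform hypergraphs.
\emph{Combin. Probab. Comput.} 30 (2021), 412--443.

\bibitem{APS22}
P.~Ara\'ujo, S.~Piga and M.~Schacht.
Localized codegree conditions for tight Hamilton cycles in $3$-uniform
hypergraphs. \emph{SIAM J. Discrete Math.} 36 (2022), 147--169.

\bibitem{APS26}
P.~Ara\'ujo, S.~Piga and M.~Schacht.
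A generalisation of Dirac's theorem to uniformly dense hypergraphs.
arXiv:2612.37823, 2026.

\bibitem{CHL}
Y.~Chen, J.~Han and X.~Liu.
Tight Hamiltonian cycles in uniformly dense $3$-graphs.
arXiv:2608.14338, 2026.

\bibitem{Dirac}
G.~A. Dirac.
Some theorems on abstract graphs.
\emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{EfS}
B.~Efron and C.~Stein.
The jackknife estimate of variance.
\emph{Ann. Statist.} 9 (1981), 586--596.

\bibitem{ES}
G.~Elek and B.~Szegedy.
A measure-theoretic approach to the theory of dense hypergraphs.
\emph{Adv. Math.} 231 (2012), 1731--1772.

\bibitem{Finner}
H.~Finner.
A generalization of H\"older's inequality and some probability inequalities.
\emph{Ann. Probab.} 20 (1992), 1893--1901.

\bibitem{GH}
L.~Gan and J.~Han.
Hamiltonicity in cherry-quasirandom $3$-graphs.
\emph{European J. Combin.} 102 (2022), 103457.

\bibitem{Harris}
T.~E. Harris.
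A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{LWZ}
H.~Lin, G.~Wang and W.~Zhou.
Sharp diagonal thresholds for tight Hamilton cycles in uniformly dense
$3$-graphs. arXiv:2607.23748, 2026.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi.
An approximate Dirac-type theorem for $k$-uniform hypergraphs.
\emph{Combinatorica} 28 (2008), 229--260.

\bibitem{Sankar}
M.~Sankar.
The Tur\'an density of $4$-uniform tight cycles.
arXiv:2411.01782, 2024.

\bibitem{Shu}
X.~Shu.
Tight Hamilton cycles in linearly quasirandom $3$-graphs.
arXiv:2607.21568, 2026.

\end{thebibliography}

\end{document}
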